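\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Global admissible subsolutions and optimal decay for the Muskat problem with overturned and mixed initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We determine the large time behaviour of two fluids of different densities and equal viscosities in a porous medium filling $\R^{d+1}$, $d=1,2$. The initial configuration is any measurable one of finite potential energy, so it may be overturned, disconnected or already mixed. We work in a class of subsolutions which contains the finite energy entropy solutions of Otto's relaxation, and we construct a global subsolution in this class for all data. Every member of the class converges to the flat stable interface. For localized data of excess mass $M$, the potential energy equals $(M^2/2\pi d+o(1))\,t^{-d}$, and the limiting profile is the graph of a Poisson kernel. The proof combines the Fourier splitting method with a positive interaction functional built from the entropy production. An example shows that general subsolutions need not converge.
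\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the two-phase incompressible porous media equation, or Muskat problem,
\begin{align}\label{ipm}
\left\{
\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1ex]
\dv u=0,\qquad \curl(u+\rho e)=0,\\[1ex]
\rho|_{t=0}=\rho_0.
\end{array}
\right.
\end{align}
Here $x=(y,z)\in\R^d\times\R$ with $d\in\{1,2\}$, and $e=(0,1)$ points upwards. The function $\rho\in[0,1]$ is the volume fraction of the heavy fluid and $u$ is the velocity. The curl condition is Darcy's law for equal viscosities, and there is no surface tension.

The stable rest state is $\rho=\one_{\{z<0\}}$, $u=0$. We measure the deviation from it by
\begin{align}\label{quant}
\theta=\rho-\one_{\{z<0\}},\qquad w=\rho(1-\rho),\qquad f=\int_\R\theta\,dz,\qquad E=\int z\theta\,dx=\int|z||\theta|\,dx .
\end{align}
Thus $E$ is the potential energy, $\{w>0\}$ is the mixing zone, and $f$ is the height that the interface would have if each vertical column were sorted. If $\rho=\one_{\{z<f\}}$, then \eqref{ipm} is the Muskat equation for $f$. Its linearization is $f_t+\frac12\Lambda f=0$, where $\Lambda=(-\Delta_y)^{1/2}$.

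The existing decay theory concerns graphs. D. C\'ordoba and F. Gancedo \cite{CG} proved $L^\infty$ decay for interfaces of one sign. Global solutions under a restriction on the size of the data were constructed in \cite{CCGS,CCGRS,Cam,CL}. N. Patel and R. M. Strain \cite{PS} obtained the optimal decay rates for the solutions of \cite{CCGS,CCGRS}, and \cite{GGPS} treats a viscosity jump. For the periodic one-phase problem, H. Q. Nguyen \cite{Ng} proved exponential decay of Lipschitz graphs. There is also a perturbative theory near continuous stratifications, see \cite{El,Park,BCSW}.

\subsection{Short review of the unstable regime}
Large graphs can turn over in finite time \cite{CCFGL}. Where heavy fluid lies above light fluid the interface problem is ill-posed, and one passes to a coarse-grained description. L. Sz\'ekelyhidi \cite{Sz} computed the relaxation of \eqref{ipm} in the plane. In our normalization it reads
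\begin{align}\label{sub}
\left\{
\begin{array}{l}
\rho_t+\dv(\rho u+m)=0,\\[1ex]
\dv u=0,\qquad \curl(u+\rho e)=0,\\[1ex]
|2m+we|\le w .
\end{array}
\right.
\end{align}
Solutions of \eqref{sub} are called subsolutions. The last line is equivalent to $|m|^2\le -wm_z$, and it implies $m_z\le0$ and $|m|\le w$. Subsolutions and the associated mixing solutions were constructed for short times from unstable graphs \cite{CCF,FS,LM}, and from bubbles and turned interfaces \cite{CFM}.

F. Otto \cite{Otto} derived a closure of \eqref{sub} from the gradient flow structure. It is the case $\mu=1$ of
\begin{align}\label{otto}
\rho_t+\dv(\rho u)-\mu\,\partial_z\big(\rho(1-\rho)\big)=0,\qquad 0<\mu\le1,
\end{align}
supplemented by the entropy condition. \'A. Castro, D. Faraco and B. Gebhard \cite{CFG} showed that this closure is also selected by maximal dissipation, and they constructed local entropy solutions from analytic unstable interfaces. Concerning large times, L. Hitruhin and S. Lindberg \cite{HL} proved that the velocity of a subsolution in a bounded domain is square integrable over all times.

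To our knowledge, it has remained open whether an overturned configuration returns to the flat interface, and at what rate. The closest result of this kind is due to F. Otto, R. Schubert and M. G. Westdickenberg \cite{OSW} and concerns the Mullins--Sekerka flow. There the interface becomes a Lipschitz graph in finite time, by Allard's theorem. No curvature bound is available for \eqref{sub}.

\subsection{Main results}
\begin{defi}\label{def}
A \emph{finite energy subsolution} is a distributional solution $(\rho,u,m)$ of \eqref{sub} on $(0,\infty)\times\R^{d+1}$ with the following properties. The density takes values in $[0,1]$, is weak-$*$ continuous in $t\ge0$, and equals $\rho_0$ at $t=0$. For each $T<\infty$, $E$ is bounded on $[0,T]$, and $u\in L^2$, $m\in L^1$ on $(0,T)\times\R^{d+1}$. Its dissipation is
$$\dd=|u|^2-m_z\ge0,\qquad D(t)=\int\dd\,dx .$$
It is \emph{admissible} if there are a space-time vector field $W$ and a constant $C_*$ such that
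\begin{align}\label{adm}
\partial_z\rho\le\dv_{t,x}W\ \text{ in }\mathcal D',\qquad w+|W|+|W|^2\le C_*\dd\ \text{ a.e.}
\end{align}
\end{defi}

Condition \eqref{adm} asks that mixing costs energy, and that the Rayleigh--Taylor condition $\partial_z\rho\le0$ holds up to a defect paid for by the dissipation. Stable Muskat graphs satisfy it with $w=0$ and $W=0$.

Finite energy entropy solutions of \eqref{otto} satisfy it as well. Indeed, they are subsolutions with $m=-\mu we$ and $\dd=|u|^2+\mu w$. The inequality for the concave entropy $w$ is
\begin{align}\label{ent}
w_t+\dv(wu)+\mu\,\partial_zq(\rho)\ge0,\qquad q(\rho)=-\tfrac13\rho-\tfrac23w(1-2\rho),
\end{align}
because $q'(\rho)=-(1-2\rho)^2$. This gives \eqref{adm} with $W=\big(\frac3\mu w,\ \frac3\mu wu-2w(1-2\rho)e\big)$.

\begin{theo}[Global existence]\label{th1}
For every measurable $\rho_0:\R^{d+1}\to[0,1]$ with $E_0=\int|z||\theta_0|\,dx<\infty$ there is an admissible subsolution. It is a vanishing viscosity limit for \eqref{otto} with $\mu=1$.
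\end{theo}

For $g\in L^2(\R^d)$, the distance from $\rho$ to the state with interface $z=g(y)$ is measured by
\begin{align}\label{rel}
E(\rho|g)=\int|z-g|\,\big|\rho-\one_{\{z<g\}}\big|\,dx=E-(f,g)+\tfrac12\|g\|_2^2=E(\rho|f)+\tfrac12\|f-g\|_2^2 .
\end{align}
Let $P_s$ be the Poisson kernel, $\widehat P_s(\xi)=e^{-s|\xi|}$. We denote the linear solution and the energy stored above height $H$ or below height $-H$ by
$$h(t)=e^{-t\Lambda/2}f_0,\qquad \Pi(t,H)=\int(|z|-H)_+|\theta(t)|\,dx .$$

\begin{theo}[Large time behaviour]\label{th2}
Every admissible subsolution has the following properties.
\begin{enumerate}
\item[(i)] $E(t)=\int_t^\infty D\,ds\to0$ as $t\to\infty$.
\item[(ii)] Let $0<\sigma\le d$. If $\|h(t)\|_2^2=O(t^{-\sigma})$ and $\Pi(0,H)=O(H^{-\sigma})$, then $E(t)=O(t^{-\sigma})$. If in addition $\Pi(0,H)=o(H^{-\sigma})$, then $E(\rho(t)|h(t))=o(t^{-\sigma})$.
\item[(iii)] If $\int(1+|z|^{d+1})|\theta_0|\,dx<\infty$ and $M=\int\theta_0\,dx$, then
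\begin{align}\label{profile}
\lim_{t\to\infty}t^dE(t)=\frac{M^2}{2\pi d},\qquad \lim_{t\to\infty}t^dE\big(\rho(t)\,|\,MP_{t/2}\big)=0 .
\end{align}
\end{enumerate}
\end{theo}

\begin{theo}[Failure without admissibility]\label{th3}
There is a finite energy subsolution with $\theta_0\in C_c^\infty(\R^{d+1})$ and $\lim_{t\to\infty}E(t)>0$.
\end{theo}

\begin{rema}
The condition on $h$ in (ii) means that $f_0\in\dot B^{-\sigma/2}_{2,\infty}$. Part (iii) applies to every compactly supported $\theta_0$, and shows that the rate $t^{-d}$ is attained whenever $M\neq0$. Since $w\le C_*\dd$, it also gives $\int_t^\infty\!\int w\,dx\,ds=O(t^{-d})$ for the amount of mixed fluid.
\end{rema}

\begin{rema}
Entropy solutions of \eqref{otto} need not be unique for Theorem \ref{th2} to apply. All admissible subsolutions with the same localized data share the profile \eqref{profile}. Theorem \ref{th1} shows that the class is never empty. We do not claim that the subsolution it produces is an entropy solution, or that it takes only the values $0$ and $1$.
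\end{rema}

We use M. E. Schonbek's Fourier splitting method \cite{Sch}, with a comparison to the linear flow as in M. Wiegner \cite{Wi}. As in \cite{PS,LLY}, we control only the low frequencies and do not propagate an $L^1$ bound. The difficulty lies in the other half of the method. The dissipation $\|u\|_2^2$ sees only horizontal variations of $\rho$, so it does not control the energy stored in long overturned layers. We therefore pair the nonnegative measure $\nu=\dv_{t,x}W-\partial_z\rho$ with itself through a nonnegative space-time kernel. The kernel is chosen so that the leading terms cancel, by the identity $|\theta|-\theta^2=w$. What remains is the Fourier splitting inequality for $E$, with the sharp constant. Interaction functionals and the sign of the entropy production were used by F. Golse and B. Perthame \cite{GP} to study the regularity of scalar conservation laws.

Section 2 fixes the notation and derives the energy identity. Section 3 proves Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section 4, which does not depend on Section 3.

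\section{Preliminaries}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$, $C_*$ and fixed cutoff functions. Asymptotic statements as $t\to\infty$ may depend on the solution. The Fourier transform is $\widehat g(\xi)=\int ge^{-iy\cdot\xi}dy$, and frequency integrals are normalized so that Plancherel's formula has constant one. The $L^2$ pairing is $(\cdot,\cdot)$. For $g\in L^2(\R^d)$ we define $g_{\le r}$ by $\widehat{g_{\le r}}=\one_{\{|\xi|\le r\}}\widehat g$. In each dimension, $\chi$ denotes a smooth radial cutoff with $0\le\chi\le1$, equal to $1$ on the ball of radius $\frac12$ and supported in the unit ball. For a function $g$ depending on $z$ we put $\bar g=\int|g|\,dz$.

\begin{lemm}\label{col}
If $|g|\le1$ on $\R^{d+1}$, then $\bar g^{\,2}\le4\int|z||g|\,dz$. In particular $\|f\|_2^2\le\|\bar\theta\|_2^2\le4E$. Moreover, for every measurable $s(z)\ge0$,
\begin{align}\label{max}
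\Big\|\int e^{-s(z)\Lambda}g(\cdot,z)\,dz\Big\|_2\lesssim\|\bar g\|_2 .
\end{align}
\end{lemm}
\begin{proof}
For a given value of $\bar g$, the integral $\int|z||g|dz$ is smallest when $|g|$ is the indicator of a centred interval. This proves the first claim. The pairing of the integral in \eqref{max} with $\varphi\in L^2$ is at most $\int\bar g\,\sup_s|e^{-s\Lambda}\varphi|\,dy$, and the Poisson maximal operator is bounded on $L^2$ \cite[Chapter III]{St}.
\end{proof}

\begin{lemm}\label{pres}
For a finite energy subsolution and almost every $t$, we have $u=-\nabla p-\theta e$, where
\begin{align}\label{p}
p(\cdot,z)=-\frac12\int\sgn(z-z')e^{-|z-z'|\Lambda}\theta(\cdot,z')\,dz',\qquad \sup_z\|p(\cdot,z)\|_2\lesssim E^{1/2}.
\end{align}
Consequently, in the sense of distributions,
\begin{align}\label{uz}
u_z=-\mathcal T\theta,\qquad (\mathcal T\theta)(\cdot,z)=\frac12\Lambda\int e^{-|z-z'|\Lambda}\theta(\cdot,z')\,dz' .
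\end{align}
On $L^2(\R^{d+1})$, $\mathcal T$ is the nonnegative Fourier multiplier $|\xi|^2/(|\xi|^2+\zeta^2)$. Away from the origin its kernel satisfies $|\mathcal T(x)|\lesssim|x|^{-d-1}$.
\end{lemm}
\begin{proof}
The bound in \eqref{p} follows from \eqref{max}, and differentiation gives $\Delta p=-\partial_z\theta$. Since $\one_{\{z<0\}}e$ is a gradient, the field $u+\theta e+\nabla p$ is both divergence free and curl free, hence harmonic. Its smooth averages over balls of radius $R$ tend to zero as $R\to\infty$, by $u,\bar\theta\in L^2$ and \eqref{p}. By the mean value property it vanishes. Differentiating \eqref{p} in $z$ gives \eqref{uz}. The kernel of $\mathcal T$ is $-\frac12\partial_sP_s(y)$ at $s=|z|$.
\end{proof}

\begin{lemm}\label{ener}
Let $A\in C^1(\R)$ with $A(0)=0$ and $A'$ bounded, and let $\chi_R=\chi(x/R)$. A finite energy subsolution satisfies, for $0\le s\le t$,
\begin{align}\label{weight}
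\int A(z)\big(\theta(t)-\theta(s)\big)dx=\lim_{R\to\infty}\int_s^t\!\!\int\chi_RA'(z)(\theta u_z+m_z)\,dx\,dt',
\end{align}
and
\begin{align}\label{energy}
E(t)+\int_s^tD\,dt'=E(s).
\end{align}
\end{lemm}
\begin{proof}
Test the continuity equation with $A\chi_R$. The function $\one_{\{z<0\}}A\chi_R$ is Lipschitz with compact support, so $\int_{\{z<0\}}u\cdot\nabla(A\chi_R)\,dx=0$. We may therefore replace $\rho u$ by $\theta u$. Furthermore
$$\Big|\int A\,(\theta u+m)\cdot\nabla\chi_R\,dx\Big|\le C(E/R)^{1/2}\|u\|_2+C\int_{|x|\ge R/2}|m|\,dx,$$
whose time integral tends to zero. This proves \eqref{weight}. By Lemma \ref{pres},
$$\int\chi_R\theta u_z\,dx=-\int\chi_R|u|^2dx+\int p\,u\cdot\nabla\chi_R\,dx,$$
and the last term is $O((E/R)^{1/2}\|u\|_2)$. Taking $A=z$ gives \eqref{energy}.
\end{proof}

The last lemma will be applied in space-time.

\begin{lemm}\label{bessel}
Let $g=g(Y,z)\in L^1\cap L^2(\R^n\times\R)$ and $\ell>0$. Then
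$$\int\frac{|\widehat g(k)|^2}{1+\ell^2|k|^2}\,dk\le\frac1{2\ell}\|\bar g\|_{L^2(\R^n)}^2 .$$
\end{lemm}
\begin{proof}
The kernel $G$ of $(1-\ell^2\Delta)^{-1}$ is positive and radially decreasing, and $\int G(Y,z)dY=e^{-|z|/\ell}/2\ell$. Hence $(G*g,g)\le(G(\cdot,0)*\bar g,\bar g)$, and Young's inequality applies.
\end{proof}

\section{Global admissible subsolutions with large data}
In this section we prove Theorem \ref{th1}. We solve a viscous version of \eqref{otto} on large tori and pass to the limit by compensated compactness, in the manner of Murat and Tartar \cite{Ta}.

Fix a smooth odd $2\pi$-periodic function $\Phi_1$, positive on $(0,\pi)$, with $\Phi_1(z)=z$ on $[-1,1]$. For $R\ge1$ let $\T_R=(\R/2\pi R\mathbb Z)^{d+1}$ and $\Phi=R\Phi_1(z/R)$. Thus $\Phi=z$ on the ball $B_R$. With $\mathbb P$ the Leray projector and $w^R=\rho^R(1-\rho^R)$, consider
\begin{align}\label{visc}
\rho^R_t+\dv J^R=0,\qquad J^R=\rho^Ru^R-w^R\nabla\Phi-\varepsilon\nabla\rho^R,\qquad u^R=-\mathbb P(\rho^R\nabla\Phi).
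\end{align}
We take smooth $[0,1]$-valued data within distance $R^{-2}$, in $L^1(\T_R)$, of the function equal to $\rho_0$ on $B_R$ and to $\one_{\{\Phi<0\}}$ elsewhere.

\begin{prop}\label{pro1}
There is $\varepsilon=\varepsilon(R)>0$ such that \eqref{visc} has a global smooth solution with $0\le\rho^R\le1$ and, for $t\le R$,
\begin{align}\label{unif}
\int|\Phi|\,\big|\rho^R(t)-\one_{\{\Phi<0\}}\big|\,dx+\int_0^t\!\!\int\big(|u^R|^2+w^R|\nabla\Phi|^2\big)\le E_0+\frac CR,\qquad \int_0^R\!\!\int|\varepsilon\nabla\rho^R|^2\le\frac1R .
\end{align}
\end{prop}
\begin{proof}
For every $\varepsilon>0$ the problem is semilinear parabolic, and the contraction principle gives a local smooth solution. The constants $0$ and $1$ solve the scalar equation with $u^R$ frozen, so $0\le\rho^R\le1$. Hence $u^R\in L^\infty_tL^q_x$ for all $q<\infty$, and parabolic regularity continues the solution for all times. Multiplying by $\Phi$ and by $\rho^R$, we find
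$$\frac d{dt}\int\Phi\rho^R+\int\big(|u^R|^2+w^R|\nabla\Phi|^2\big)=\varepsilon\int\rho^R\Delta\Phi,\qquad \frac12\frac d{dt}\int(\rho^R)^2+\varepsilon\int|\nabla\rho^R|^2\le C_R,$$
with $C_R$ independent of $\varepsilon$. The product $\Phi(\rho^R-\one_{\{\Phi<0\}})$ is nonnegative. Thus \eqref{unif} holds once $\varepsilon$ is small in terms of $R$.
\end{proof}

By \eqref{unif}, $u^R$ and $J^R$ are bounded in $L^2((0,R)\times\T_R)$. Along a sequence $R\to\infty$ we therefore have $u^R\rightharpoonup u$ in $L^2_{loc}$, and $\rho^R(t)\rightharpoonup\rho(t)$ weakly-$*$, locally uniformly in $t$. In this section $\langle g^R\rangle$ denotes the limit of $g^R$ in the sense of measures. After a further extraction we may define
$$V=\langle(\rho^R-\rho)^2\rangle=w-\langle w^R\rangle,\qquad \Gamma=\langle(\rho^R-\rho)(u^R-u)\rangle,\qquad m=\Gamma-\langle w^R\rangle e .$$

\begin{prop}\label{pro2}
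The triple $(\rho,u,m)$ solves \eqref{sub}, with $\rho(0)=\rho_0$, $E(t)\le E_0$, and
\begin{align}\label{dlim}
\dd=\langle|u^R|^2+w^R\rangle,\qquad \int_0^\infty D\,dt\le E_0 .
\end{align}
\end{prop}
\begin{proof}
The differential equations, the initial condition and the bound on $E$ pass to the limit directly.

Both $\rho^R_t=-\dv J^R$ and $u^R_t=-\mathbb P(\rho^R_t\nabla\Phi)$ are bounded in $L^2_tH^{-1}(\T_R)$. By the Aubin--Lions lemma, $\rho^R$ and $u^R$ converge strongly in $L^2(0,T;H^{-1}(B))$ for every ball $B$ and every $T$. On $B$ we can write
$$u^R-u+(\rho^R-\rho)e=\nabla\pi^R$$
with $\pi^R$ of mean zero. Ne\v cas' inequality $\|\pi^R\|_{L^2(B)}\le C\|\nabla\pi^R\|_{H^{-1}(B)}$ shows that $\pi^R\to0$ in $L^2((0,T)\times B)$. As $u^R-u$ is divergence free, $\langle(u^R-u)\cdot\nabla\pi^R\rangle=0$. This means
$$\langle|u^R-u|^2\rangle=-\Gamma_z ,$$
which gives \eqref{dlim}. The Cauchy--Schwarz inequality gives $|\Gamma|^2\le-V\Gamma_z$, that is, $|2\Gamma+Ve|\le V$. Hence $|2m+we|\le V+\langle w^R\rangle=w$.
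\end{proof}

\noindent\textbf{The proof of Theorem \ref{th1}.}
It remains to prove \eqref{adm}. This also gives $m\in L^1$, since $|m|\le w$. On $B_R$, multiplication of \eqref{visc} by $1-2\rho^R$ yields, as in \eqref{ent},
\begin{align}\label{nuR}
\nu^R:=\dv_{t,x}W^R-\partial_z\rho^R=6\varepsilon|\nabla\rho^R|^2\ge0,
\end{align}
where
$$W^R=\big(3w^R,\ 3w^Ru^R-2w^R(1-2\rho^R)e-3\varepsilon\nabla w^R\big).$$
The fields $W^R$ are bounded in $L^2_{loc}$, and $\varepsilon\nabla w^R\to0$ there. By \eqref{dlim}, a weak limit $W$ satisfies $\partial_z\rho\le\dv_{t,x}W$ and $|W|+|W|^2\lesssim\dd$. Also, the $\nu^R$ are nonnegative and bounded in $\mathcal D'$, so their masses are locally bounded.

Since $w=V+\langle w^R\rangle$, we only have to show that $V\lesssim\dd$. Let $\varphi\in C_c^\infty((0,\infty)\times\R^{d+1})$, and set
$$g^R=\varphi(\rho^R-\rho),\qquad \psi^R=\nabla_{t,x}\Delta_{t,x}^{-1}g^R .$$
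Then $\dv_{t,x}\psi^R=g^R$ and $\|\nabla_{t,x}\psi^R\|_2\lesssim\|g^R\|_2$. The $g^R$ are bounded, have a fixed compact support and tend weakly to zero. Hence $\psi^R\to0$ locally uniformly, and
$$\|g^R\|_2^2=\int\varphi\rho^R\dv_{t,x}\psi^R+o(1)=-\int\varphi\,\psi^R\cdot\nabla_{t,x}\rho^R+o(1).$$
We insert the three relations
$$\partial_t\rho^R=-\dv J^R,\qquad \nabla_y\rho^R=\partial_zu^R_y-\nabla_yu^R_z,\qquad \partial_z\rho^R=\dv_{t,x}W^R-\nu^R,$$
and integrate by parts. The term with $\nu^R$ and the terms with a derivative on $\varphi$ tend to zero, because $\psi^R\to0$ locally uniformly. We obtain
$$\|g^R\|_2^2\lesssim\|g^R\|_2\,\|\varphi(|u^R|+w^R)\|_2+o(1).$$
Thus $\int\varphi^2V\lesssim\int\varphi^2\dd$ for every $\varphi$, and the theorem follows.\hfill$\Box$

\section{The optimal decay rate}
Until the end of the proof of Theorem \ref{th2}, $(\rho,u,m)$ is an admissible subsolution. By \eqref{energy}, $E$ is nonincreasing and $\int_0^\infty D\,dt\le E_0$. We first show that almost no energy is carried to heights of order $t$.

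\begin{prop}\label{pro3}
For every $\varepsilon>0$, as $t\to\infty$,
\begin{align}\label{height}
\sup_{s\le t}\Pi(s,\varepsilon t)\le3\,\Pi(0,\varepsilon t/64)+O(t^{-3}).
\end{align}
\end{prop}
\begin{proof}
Let $H\ge2$. Choose a smooth even function $b(z)\in[0,1]$ with $b=0$ for $|z|\le H$, $b=1$ for $|z|\ge2H$, and $|b'|\le2/H$. The function $A(z)=\int_0^zb^2$ satisfies $(|z|-2H)_+\le|A|\le(|z|-H)_+$. Since $m_z\le0$ and $b^2\theta\in L^2$, \eqref{weight} gives
\begin{align}\label{h1}
\Pi(t,2H)\le\Pi(0,H)-\int_0^t(b^2\theta,\mathcal T\theta)\,ds .
\end{align}
Split $\theta=\theta^0+\theta^1$ with $\theta^1=\theta\one_{\{|z|>1\}}$, so that $\|\theta^1\|_1\le E_0$ and $b\theta=b\theta^1$. For $|z|\ge H$ we have
$$|\mathcal T\theta^0(x)|\lesssim\int_{|z'|\le1}|x-x'|^{-d-1}dx'\lesssim H^{-1}.$$
For $\theta^1$ we use the localization formula
$$(b^2\theta^1,\mathcal T\theta^1)=(b\theta^1,\mathcal T(b\theta^1))+\frac12\iint\big(b(z)-b(z')\big)^2\mathcal T(x-x')\theta^1(x)\theta^1(x')\,dx\,dx' .$$
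The first term on the right is nonnegative. In the second, the integrand vanishes unless $|z|>H$ or $|z'|>H$. Moreover $\sup_x\int|x-x'|^{1-d}|\theta^1(x')|dx'\lesssim1+E_0$. Therefore
$$-(b^2\theta,\mathcal T\theta)\lesssim\Big(\frac1H+\frac{1+E_0}{H^2}\Big)\int_{|z|>H}|\theta|\,dx\lesssim\frac{1+E_0}{H^2}\,\Pi(s,H/2).$$
Put $\Pi^*(H)=\sup_{s\le t}\Pi(s,H)$ and apply \eqref{h1} with $2H$ in place of $H$. For $H\ge1$ we get
$$\Pi^*(4H)\le\Pi(0,H)+C(1+E_0)\,tH^{-2}\,\Pi^*(H).$$
Use this for $H=\varepsilon t/4$, $\varepsilon t/16$ and $\varepsilon t/64$. Each time the coefficient of $\Pi^*(H)$ is $O(t^{-1})$. Since $\Pi^*\le E_0$, \eqref{height} follows.
\end{proof}

Next we compare $f$ with the linear solution on the Fourier splitting ball.

\begin{prop}\label{pro4}
For every $N>0$, as $t\to\infty$,
\begin{align}\label{low}
\sup_{s\le t}\big\|(f(s)-h(s))_{\le N/t}\big\|_2=o(t^{-d/2}).
\end{align}
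\end{prop}
\begin{proof}
Define
$$F=\int e^{-|z|\Lambda}\theta(\cdot,z)\,dz,\qquad g=\int(\theta u_y+m_y)\,dz .$$
By H\"older's inequality and Lemma \ref{col}, $g=g_1+g_2$ with
$$\|g_1\|_{4/3}\le\|\bar\theta^{1/2}\|_4\|u\|_2\lesssim E_0^{1/4}D^{1/2},\qquad \|g_2\|_1\le\|w\|_1\lesssim D .$$
Test the continuity equation with $\varphi(y)\chi(z/R)$, where $\varphi\in C_c^\infty(\R^d)$. Since $\dv u=0$, \eqref{uz} gives
$$\int_{\{z<0\}}u\cdot\nabla(\varphi\chi(z/R))\,dx=\lim_{\epsilon\to0}\frac1\epsilon\int_{-\epsilon}^0(u_z(\cdot,z),\varphi)\,dz=-\frac12(F,\Lambda\varphi).$$
Letting $R\to\infty$ we obtain $f_t+\frac12\Lambda F+\dv_yg=0$, that is,
$$\widehat f_t+\tfrac12|\xi|\widehat f=\tfrac12|\xi|(\widehat f-\widehat F)-i\xi\cdot\widehat g .$$
Here $|\widehat f-\widehat F|\le|\xi|\int|z|\,\|\theta(\cdot,z)\|_1dz\le|\xi|E_0$. Duhamel's formula and the Hausdorff--Young inequality give, for $s\le t$,
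$$\|(f(s)-h(s))_{\le r}\|_2\lesssim r^{2+\frac d2}\,tE_0+r^{1+\frac d2}E_0+r^{1+\frac d4}E_0^{1/4}\int_0^tD^{1/2}ds' .$$
Because $D\in L^1(0,\infty)$, the last integral is $o(t^{1/2})$. With $r=N/t$ the right side is $o(t^{-\frac12-\frac d4})$. This proves \eqref{low}, as $d\le2$.
\end{proof}

The main step is the following Fourier splitting inequality. It holds although $\rho$ need not be a graph at any time.

\begin{prop}\label{pro5}
There is a constant $C_1=C_1(d,C_*)$ with the following property. Let $t_0\ge0$, $T>0$, $0<\delta<1$, $I=[t_0,t_0+T]$ and $r=\delta^{-3}/T$. Then
\begin{align}\label{split}
E(t_0+T)\le\frac12\sup_{t\in I}\|f(t)_{\le r}\|_2^2+C_1\delta E(t_0)+\frac{C_1}\delta\sup_{t\in I}\Pi(t,\delta^3T).
\end{align}
\end{prop}
\begin{proof}
We treat time as one more horizontal variable. Put $n=d+1$, $Y=(t,y)\in\R^n$ and $X=(Y,z)$, with dual variable $k=(\eta,\zeta)$. In this proof $\nabla$, $\dv$ and Fourier transforms refer to $X$ unless indicated otherwise. Let $L=\delta^2T$ and
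$$\bE=\int_IE\,dt,\qquad \bD=\int_ID\,dt,\qquad \bP=\int_I\Pi(t,\delta L)\,dt .$$
Fix $\beta_1\in C_c^\infty(0,1)$ with $\beta_1\ge0$ and $\int\beta_1^2=1$. For $R\ge T$ let
$$\beta(Y)=\beta_1\big((t-t_0)/T\big)\chi(y/R),$$
so that $|\nabla^j\beta|\lesssim T^{-j}$ for $j\le2$. Set
$$\Theta=\beta\theta,\qquad V=\beta W,\qquad S=W\cdot\nabla\beta,\qquad Z=\dv V-S .$$
Then $\Theta\in L^1\cap L^\infty$. By Lemma \ref{col} and \eqref{adm},
\begin{align}\label{size}
\|\bar\Theta\|_2^2\lesssim\bE,\qquad \|V\|_1+\|V\|_2^2+L\|S\|_1+L^2\|S\|_2^2\lesssim\bD .
\end{align}
The distribution $\nu=\dv W-\partial_z\rho$ is a nonnegative measure. With $\delta_0$ the Dirac mass in $z$,
\begin{align}\label{bnu}
0\le\beta\nu=\beta\delta_0-\partial_z\Theta+Z .
\end{align}

\smallskip
\emph{Step 1. Horizontal derivatives.} We claim that
\begin{align}\label{N}
\mathcal N^2:=\int\frac{|\eta|^2}{|k|^2}|\widehat\Theta|^2dk\lesssim\bD+\frac\bE T .
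\end{align}
By \eqref{sub}, $\theta_t=-\dv_x(\rho u+m)$ and $\nabla_y\theta=\partial_zu_y-\nabla_yu_z$. Thus every component of $\nabla_Y\theta$ has the form $\dv J$ with $|J|^2\lesssim\dd$. The corresponding component of $\nabla_Y\Theta$ is
$$\theta\,\partial\beta+\dv(\beta J)-J\cdot\nabla\beta .$$
Now use $|\eta|^2/|k|^2\le(1+T^2|\eta|^2)/(1+T^2|k|^2)$. By Lemma \ref{bessel} with $\ell=T$, the terms $\Theta$ and $T\theta\,\partial\beta$ contribute $O(\bE/T)$. The terms containing $J$ contribute $O(\bD)$. This proves \eqref{N}.

\smallskip
\emph{Step 2. The kernel.} Let $c_n$ be the constant in the Poisson kernel of $\R^n$, and define
$$K_0=\frac{c_nz^2}{|X|^{n+1}}=|z|P_{|z|}(Y),\qquad K=\chi(X/L)K_0\ge0,\qquad K_0-K=z^2\omega .$$
The function $\omega=c_n(1-\chi(X/L))|X|^{-n-1}$ is smooth and nonnegative, with $|\nabla^j\omega|\lesssim(L+|X|)^{-n-1-j}$ for $j\le3$. We compute
\begin{align}\label{K0}
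\widehat K_0=\int|z|e^{-|z||\eta|-iz\zeta}dz=\frac{2(|\eta|^2-\zeta^2)}{|k|^4},\qquad 0\le\zeta^2\widehat K_0+2\le\frac{6|\eta|^2}{|k|^2}.
\end{align}
There is no singular part, since $\widehat K_0$ is homogeneous of degree $-2$ on $\R^{n+1}$ and $n+1\ge3$. We also have $\|K\|_1\lesssim L^2$ and $\|\nabla^3(z^2\omega)\|_1\lesssim L^{-1}$. The second bound gives $|\widehat K_0-\widehat K|\lesssim L^{-1}|k|^{-3}$. Hence
\begin{align}\label{Khat}
|\widehat K|\lesssim\frac{L^2}{(1+L|k|)^2},\qquad |\zeta^2\widehat K+2|\lesssim\frac{|\eta|}{|k|}+\frac1{1+L|k|}.
\end{align}

Let $\omega_0=\omega(\cdot,0)$, $a=\int\omega_0\,dY$ and $\lambda(z)=\min\{1,|z|/L\}$. By scaling, $aL$ is a positive constant. The horizontal integral of $K$ is
$$\kappa(z)=\int K\,dY=|z|-z^2\int\omega(Y,z)\,dY .$$
It vanishes for $|z|\ge L$, and for all $z\ne0$
\begin{align}\label{kappa}
\kappa'(z)=\sgn z-2az+O\big(\lambda(z)|z|/L\big).
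\end{align}
The kernel $B=\partial_z^2(z^2\omega)$ satisfies
\begin{align}\label{B}
|B(Y,z-z')-2\omega_0(Y)|\lesssim\big(\lambda(z)+\lambda(z')\big)(L+|Y|)^{-n-1}.
\end{align}
Finally we split at $|z|=2\delta L$. Below this height $\lambda\le2\delta$, and above it $|z|\le2(|z|-\delta L)$. With Lemma \ref{col} we obtain
\begin{align}\label{lam}
\int\lambda|z||\Theta|\,dX\lesssim\delta\bE+\bP,\qquad \big\|\overline{\lambda\Theta}\big\|_2^2\lesssim\delta^2\bE+\bP .
\end{align}

\smallskip
\emph{Step 3. The interaction functional.} Let $j_\epsilon\ge0$ be an even mollifier on $\R^{n+1}$. Since $K\ge0$ and $\beta\nu\ge0$,
\begin{align}\label{pos}
\big(K*j_\epsilon*(\beta\nu),\ j_\epsilon*(\beta\nu)\big)\ge0 .
\end{align}
We expand this by \eqref{bnu}. Put
$$U(Y,z)=\big(K*(\beta\delta_0)\big)(Y,z)=\int K(Y',z)\beta(Y-Y')\,dY' .$$
From $|\partial_zK|\lesssim|z||X|^{-n-1}\one_{\{|X|\le L\}}$ we get
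\begin{align}\label{dK}
\int|\partial_zK|\,dY\lesssim1,\qquad \int|Y|^2|\partial_zK|\,dY\lesssim L|z| .
\end{align}
Together with $0\le\kappa\le\min\{|z|,L\}$, this shows that $U$ is Lipschitz, with $U(Y,0)=0$, $|U|\lesssim L$ and $|\nabla U|\lesssim1$. In particular, the interaction of $\beta\delta_0$ with itself tends to zero as $\epsilon\to0$. All other terms converge by dominated convergence, in view of \eqref{size} and \eqref{Khat}. Thus \eqref{pos} becomes
\begin{align}\label{Q}
2Q_1+Q_2+2Q_3+Q_4\ge0,
\end{align}
where
\begin{align*}
Q_1&=\int\big(\Theta\,\partial_zU-V\cdot\nabla U-SU\big)dX,& Q_2&=\int\zeta^2\widehat K|\widehat\Theta|^2dk,\\
Q_3&=-\int i\zeta\widehat K\,\widehat\Theta\,\widehat Z^{\,*}dk,& Q_4&=\int\widehat K|\widehat Z|^2dk ,
\end{align*}
and the superscript $*$ denotes complex conjugation.

\smallskip
\emph{Step 4. The four terms.} The last two terms of $Q_1$ are $O(\bD)$ by \eqref{size}. Since $K$ is even in $Y$, Taylor's formula and \eqref{dK} give
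$$\partial_zU=\kappa'(z)\beta+O(L|z|/T^2).$$
We use \eqref{kappa}, \eqref{lam}, $L\le T$ and $\theta\sgn z=|\theta|$. The result is
\begin{align}\label{Q1}
2Q_1=2\int\beta^2|\theta|\,dX-4a\int\beta^2z\theta\,dX+O\Big(\bD+\frac\bE T+\frac{\delta\bE+\bP}L\Big).
\end{align}

Next, $\zeta^2\widehat K=\zeta^2\widehat K_0+\widehat B$. By \eqref{K0},
$$Q_2=-2\|\Theta\|_2^2+(B*\Theta,\Theta)+O(\mathcal N^2).$$
Note that $\int\Theta\,dz=\beta f$. By \eqref{B}, Young's inequality and \eqref{lam},
$$\big|(B*\Theta,\Theta)-2(\omega_0*(\beta f),\beta f)\big|\lesssim\frac1L\|\bar\Theta\|_2\big\|\overline{\lambda\Theta}\big\|_2\lesssim\frac{\delta\bE+\delta^{-1}\bP}L .$$
Hence
\begin{align}\label{Q2}
Q_2=-2\int\beta^2\theta^2dX+2(\omega_0*(\beta f),\beta f)+O\Big(\mathcal N^2+\frac{\delta\bE+\delta^{-1}\bP}L\Big).
\end{align}

In $Q_3$ we write $\widehat Z=i\eta\cdot\widehat V_Y+i\zeta\widehat V_z-\widehat S$. By \eqref{Khat},
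$$|\zeta||\eta||\widehat K|\lesssim\frac{|\eta|}{|k|},\qquad |\zeta\widehat K|\lesssim\frac L{1+L|k|}.$$
The multiplier of $\widehat V_z$ is $\zeta^2\widehat K$. Its constant part $-2$ contributes at most $2\int|\Theta||V_z|\,dX\lesssim\|V\|_1$, and the remainder is bounded in \eqref{Khat}. Lemma \ref{bessel} with $\ell=L$ gives $\|(1+L|k|)^{-1}\widehat\Theta\|_2^2\lesssim\bE/L$. Therefore
\begin{align}\label{Q3}
|Q_3|\lesssim\|V\|_1+\big(\mathcal N+(\bE/L)^{1/2}\big)\big(\|V\|_2+L\|S\|_2\big)\lesssim\frac\bD\delta+\mathcal N^2+\frac{\delta\bE}L .
\end{align}
By \eqref{Khat} and \eqref{size} again, $|Q_4|\lesssim\|V\|_2^2+L^2\|S\|_2^2\lesssim\bD$.

\smallskip
\emph{Step 5. Cancellation.} The leading terms of \eqref{Q1} and \eqref{Q2} are not controlled separately. However $|\theta|-\theta^2=w$, so their sum is
$$2\int\beta^2w\,dX\lesssim\bD .$$
Insert all the estimates and \eqref{N} into \eqref{Q}, and divide by $4a$. Since $aL$ is constant and $L=\delta^2T$, we get
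\begin{align}\label{almost}
\int\beta^2z\theta\,dX\le\frac1{2a}(\omega_0*(\beta f),\beta f)+C\big(\delta T\bD+\delta\bE+\delta^{-1}\bP\big).
\end{align}
We let $R\to\infty$, after which $\beta=\beta_1((t-t_0)/T)$.

The function $\omega_0/a$ is a probability density on $\R^n$ whose gradient has $L^1$ norm $O(1/L)$. Its Fourier transform is therefore bounded by $1$ everywhere, and by $C/(Lr)=C\delta$ where the frequency $\xi$ dual to $y$ satisfies $|\xi|>r$. Consequently
$$\frac1a(\omega_0*(\beta f),\beta f)\le\int\beta^2\|f(t)_{\le r}\|_2^2\,dt+C\delta\bE .$$
Finally, $\int\beta^2dt=T$, $\bD\le E(t_0)$ and $\bE\le TE(t_0)$. The left side of \eqref{almost} is at least $TE(t_0+T)$. Dividing by $T$ gives \eqref{split}.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{th2}.}
Fix $\delta,\gamma\in(0,\frac12]$ and apply Proposition \ref{pro5} with $t_0=(1-\gamma)t$ and $T=\gamma t$. We estimate the right side by Propositions \ref{pro3} and \ref{pro4}, and recall that $\|h\|_2$ is nonincreasing. With $c=\delta^3\gamma/64$, we obtain as $t\to\infty$
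\begin{align}\label{master}
E(t)\le\frac12\Big(\|h((1-\gamma)t)\|_2+o(t^{-d/2})\Big)^2+C_1\delta E((1-\gamma)t)+\frac{3C_1}\delta\Pi(0,ct)+O(t^{-3}).
\end{align}

(i) Take $\gamma=\frac12$ and $C_1\delta<1$. Both $\|h(t)\|_2$ and $\Pi(0,ct)$ tend to zero by dominated convergence. Hence the limit $E_\infty$ of $E$ satisfies $E_\infty\le C_1\delta E_\infty$, so it is zero. The formula for $E(t)$ follows from \eqref{energy}.

(ii) Take $\gamma=\frac12$ and $C_1\delta\le2^{-\sigma-1}$. For large $t$, \eqref{master} gives
$$t^\sigma E(t)\le\tfrac12(t/2)^\sigma E(t/2)+C .$$
Iteration yields $E(t)=O(t^{-\sigma})$.

Assume now that $\Pi(0,H)=o(H^{-\sigma})$, and take $\gamma=\delta$. By Plancherel's formula,
$$\|h((1-\delta)t)\|_2^2-\|h(t)\|_2^2\le\delta\int t|\xi|e^{-t|\xi|/2}|\widehat f_0|^2d\xi\lesssim\delta\|h(t/4)\|_2^2 .$$
Thus \eqref{master} gives $\limsup t^\sigma(E(t)-\frac12\|h(t)\|_2^2)\le C\delta$, with $C$ independent of $\delta$. Letting $\delta\to0$,
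\begin{align}\label{sharp}
E(t)-\tfrac12\|h(t)\|_2^2\le o(t^{-\sigma}).
\end{align}
We split the pairing $(f-h,h)$ at $|\xi|=N/t$. By Proposition \ref{pro4} and $\|f\|_2^2\le4E$,
$$|(f-h,h)(t)|\le o(t^{-d/2})\|h(t)\|_2+e^{-N/4}\|(f-h)(t)\|_2\|h(t/2)\|_2\le\big(o(1)+Ce^{-N/4}\big)t^{-\sigma}.$$
As $N$ is arbitrary, $(f-h,h)=o(t^{-\sigma})$. By \eqref{rel} and \eqref{sharp},
$$0\le E(\rho|h)=E-\tfrac12\|h\|_2^2-(f-h,h)\le o(t^{-\sigma}).$$

(iii) The hypothesis gives $\Pi(0,H)=o(H^{-d})$ and $f_0\in L^1$. In particular $\widehat f_0$ is bounded and continuous, with $\widehat f_0(0)=M$. Rescaling $\xi$, we find
$$\|h(t)-MP_{t/2}\|_2^2=o(t^{-d}),\qquad \|P_{t/2}\|_2^2=\frac1{\pi d\,t^d}.$$
So (ii) applies with $\sigma=d$. By \eqref{rel}, both $E(\rho|f)$ and $\|f-MP_{t/2}\|_2^2$ are $o(t^{-d})$. This gives the second limit in \eqref{profile}. The first follows from $E=E(\rho|f)+\frac12\|f\|_2^2$.\hfill$\Box$

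\medskip
\noindent\textbf{The proof of Theorem \ref{th3}.}
We construct a dilute cloud that glides sideways and sinks only a finite distance, together with its mirror image. Let $0\le a\in C_c^\infty(\R^d)$ be nonzero and supported in the unit ball. Let $c\in C_c^\infty(\R)$ be odd, nonzero, supported in $\{1<|z|<2\}$, and nonnegative for $z>0$. For constants $N$ and $t_*$, put $s=t+t_*$ and
$$L=s^{2/5},\qquad \ell=1+Ns^{-1/5},\qquad \theta=\frac1{L^d\ell}\,a\Big(\frac yL\Big)c\Big(\frac z\ell\Big),\qquad b=\Big(\frac{\dot L}Ly,\ \frac{\dot\ell}\ell z\Big).$$
We take $t_*$ so large that $\ell\le2$ and $|\theta|\le\frac12$. Then $\rho=\one_{\{z<0\}}+\theta$ takes values in $[0,1]$, and $\theta_t+\dv(\theta b)=0$. Define
$$u=-\mathbb P(\theta e),\qquad m=\theta(b-u).$$
The component $u_z$ is smooth and odd in $z$, so $\dv(\one_{\{z<0\}}u)=0$. Hence the differential equations in \eqref{sub} hold.

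It remains to check $|m|^2\le-wm_z$. By symmetry it suffices to consider $z>0$. There it follows from
\begin{align}\label{glide}
|b-u|^2\le\tfrac12(u_z-b_z)\qquad\text{on the support of }\theta .
\end{align}
For $|z|\le4$, formulas \eqref{p}, \eqref{uz} and $\int c=0$ bound the horizontal Fourier transforms by
$$|\widehat u_y|\le C|\xi||\widehat a(L\xi)|,\qquad |\widehat u_z|\le C|\xi|^2|\widehat a(L\xi)| .$$
Thus $|u_y|\le CL^{-d-1}\le Cs^{-4/5}$ and $|u_z|\le CL^{-d-2}\le Cs^{-6/5}$, with $C$ independent of $N$ and $t_*$. On the support of $\theta$ in $\{z>0\}$ we also have
$$|b_y|\le s^{-3/5},\qquad \tfrac N5s^{-6/5}\le-b_z\le\tfrac{2N}5s^{-6/5}.$$
So the left side of \eqref{glide} is at most $Cs^{-6/5}+CN^2s^{-12/5}$, while the right side is at least $(\frac N{10}-C)s^{-6/5}$. Choosing first $N$ and then $t_*$ large gives \eqref{glide}. Finally,
$$E(t)=\ell\int a\,dy\int zc\,dz\longrightarrow\int a\,dy\int zc\,dz>0 .\eqno\Box$$

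\begin{rema}
In this example $\int w\,dx$ stays bounded below while $D$ is integrable in time, so the bound $w\le C_*\dd$ in \eqref{adm} fails. Theorem \ref{th2} shows that the entropy solutions of \eqref{otto} cannot behave in this way.
\end{rema}

\begin{rema}
Equal viscosities enter through the explicit formulas of Lemma \ref{pres}, which are used in Propositions \ref{pro3} and \ref{pro4}. We have not treated a viscosity jump.
\end{rema}

\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
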